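# Brunn–Minkowski inequalities characterize Ricci bounds for Tonelli Lagrangians, including at critical energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assouline proved, under three global hypotheses, that the magnetic Brunn–Minkowski inequality is equivalent to nonnegativity of the magnetic Ricci curvature. We show that on a complete manifold it suffices that *almost every* pair of points be joined by a minimizer. This admits systems at the Mañé critical energy, where minimizers escape to infinity. We prove the equivalence for all Tonelli Lagrangians, all smooth measures, all curvature bounds and all dimension parameters $N\in[n,\infty)$. In particular we settle the converse implication for general Lagrangians, which Assouline left open.

## 1. Introduction

### Setting

Let $M$ be a connected manifold without boundary, of dimension $n\ge2$, and let $\mu$ be a measure with smooth positive density. Let $L:TM\to\mathbb R$ be a Tonelli Lagrangian (smooth, fibrewise superlinear, with positive definite fibre Hessian) such that $L(x,0)>0$.

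Let $H$ be the Hamiltonian, $\Phi_t$ its flow, $\mathrm{pr}:T^*M\to M$ the projection, and $\mathcal E=\{H=0\}$. An *extremal* is the projection of an orbit in $\mathcal E$. Its velocity lies in $SM=H_p(\mathcal E)$. We call $L$ *complete* if all extremals extend to $\mathbb R$. Put
$$c(x,y)=\inf\int_0^\ell L(\gamma,\dot\gamma)\,dt,$$
where the infimum is over all durations $\ell\ge0$ and all piecewise $C^1$ curves from $x$ to $y$. A curve attaining it is a *minimizer*. If one exists, the pair $(x,y)$ is *joined*.

Throughout, $0<\lambda<1$, $\lambda_0=1-\lambda$ and $\lambda_1=\lambda$. The sets $A_0,A_1$ are Borel, of finite positive measure; infinite measure follows by exhaustion. Define
$$A_\lambda=\{\gamma(\lambda\ell):\ \gamma:[0,\ell]\to M\text{ is a minimizer},\ \gamma(0)\in A_0,\ \gamma(\ell)\in A_1\}.$$

Fix $K\in\mathbb R$ and $N\in[n,\infty]$. For $N<\infty$ let $\mathfrak s$ solve $\mathfrak s''+\frac K{N-1}\mathfrak s=0$ with $\mathfrak s(0)=0$, $\mathfrak s'(0)=1$, and set
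$$\sigma_t(\ell)=\mathfrak s(t\ell)/\mathfrak s(\ell),\qquad \tau_t(\ell)=t^{1/N}\sigma_t(\ell)^{1-1/N}.$$
As usual, $\sigma_t(0)=t$, and $\sigma_t(\ell)=\infty$ if $K\ell^2\ge(N-1)\pi^2$. The inequality $\mathrm{BM}_\lambda(K,N)$ is
$$\mu(A_\lambda)^{1/N}\ge\sum_{i=0,1}\Big(\inf_\ell\tau_{\lambda_i}(\ell)\Big)\mu(A_i)^{1/N}\qquad(N<\infty),$$
$$\log\mu(A_\lambda)\ge\sum_{i=0,1}\lambda_i\log\mu(A_i)+\tfrac12\lambda_0\lambda_1\inf_\ell K\ell^2\qquad(N=\infty).$$
The infima are over the durations of minimizers from $A_0$ to $A_1$. For $K=0$ the coefficients are simply $1-\lambda$ and $\lambda$.

For a function $u$ write $\nabla u=H_p(du)$ and $\Delta u=\operatorname{div}_\mu\nabla u$. For $v\in S_xM$ define
$$\operatorname{Ric}_N(v)=\inf_u\Big[-d(\Delta u)(v)-\frac{(\Delta u)(x)^2}{N-1}\Big],\tag{1}$$
where $u$ ranges over smooth local solutions of $H(du)=0$ with $\nabla u(x)=v$. The bound $\operatorname{Ric}_N\ge K$ is Assouline's condition $\mathrm{CD}(K,N)$ in its Bochner form [A1, Theorem 1(ii)].

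A *magnetic system* $(M,g,\eta)$ has $L=\frac12|v|^2+\frac12-\eta(v)$. Its minimizers are the unit-speed minimizers of $\mathrm{Len}-\int\eta$, and $L$ is complete if $g$ is. For $\mu=\mathrm{Vol}$ and $\Omega=d\eta$, [A2, Proposition 4.2 and Lemma 4.3] give
$$\operatorname{Ric}_n(v)=\operatorname{Ric}_\Omega(v):=\operatorname{Ric}(v)-\delta\Omega(v)+\tfrac12|\iota_v\Omega|^2+\tfrac14|\Omega|^2 .$$
A Finsler metric $F$ is covered by smoothing $L=(F^2+1)/2$ near the zero section.

### Previous results

The known general theorems assume the following.

* **(I)** Every pair of points is joined.
* **(II)** Every nonconstant closed curve has positive action.
* **(III)** Minimizers with endpoints in a compact set stay in a compact set.

Under these hypotheses, Assouline [A1, Theorem 2] proved that $\operatorname{Ric}_N\ge K$ implies $\mathrm{BM}_\lambda(K,N)$, extending the Riemannian results of [CMS, St]. He left open the extent to which the converse holds for arbitrary Lagrangians.

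The main theorem of [A2] (Theorem 3, with Theorems 4.1 and 5.1) is the equivalence for magnetic systems satisfying (I)–(III), with $\mu=\mathrm{Vol}$ and $N=n$. It is remarked there that the method extends to weighted magnetic systems. Converses are also known for weighted Riemannian manifolds [MPR], weighted spacetimes [Far] and certain sprays on surfaces [A3].

Assouline and Manini [AMa] localize the hypotheses of needle decomposition to a pair of compact sets. They still require every pair of points from these sets to be joined, by minimizers of bounded duration that lie in a compact set.

To my knowledge, the inequality was known in only one magnetic system violating (I): the standard Heisenberg group with its contact form [A2, Theorem 2]. That proof uses explicit formulas for all minimizers, together with group translations.

### New results

**Theorem 1.** *Suppose $\operatorname{Ric}_N\ge K$. Then $A_0,A_1$ satisfy $\mathrm{BM}_\lambda(K,N)$ for every $\lambda$ in each of the following cases:*

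*(a) every pair in $A_0\times A_1$ is joined;*

*(b) $L$ is complete, $N<\infty$, and almost every pair in $A_0\times A_1$ is joined.*

**Theorem 2.** *Suppose almost every pair in $M\times M$ is joined. If, for a single $\lambda$, all compact sets $A_0,A_1$ of positive measure satisfy $\mathrm{BM}_\lambda(K,N)$, then $\operatorname{Ric}_N\ge K$.*

Together they give the following strengthening of [A2, Theorem 3].

**Corollary 3.** *Assume either (I) alone, or that $L$ is complete, $N<\infty$ and almost every pair of points is joined. Then the following are equivalent:*

1. *$\operatorname{Ric}_N\ge K$;*
2. *$\mathrm{BM}_\lambda(K,N)$ holds for all $\lambda$ and all $A_0,A_1$;*
3. *$\mathrm{BM}_\lambda(K,N)$ holds for one $\lambda$ and all $A_0,A_1$.*

*In particular, in a complete magnetic system in which almost every pair is joined, $\operatorname{Ric}_\Omega\ge0$ if and only if*
$$\mathrm{Vol}(A_\lambda)^{1/n}\ge(1-\lambda)\mathrm{Vol}(A_0)^{1/n}+\lambda\mathrm{Vol}(A_1)^{1/n}\quad\text{for all }A_0,A_1,\lambda.\tag{2}$$

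If the joining hypothesis is dropped, both directions fail, even for compact magnetic systems (Section 7).

The Heisenberg theorem of [A2] is now one member of a family of critical examples, which need not be homogeneous.

**Corollary 4.** *Let $P$ be a complete connected Riemannian manifold with $\operatorname{Ric}_P\ge0$, possibly a point, and let $a_1\ge\dots\ge a_m>0$. On $\mathbb C^m\times\mathbb R\times P$ put*
$$\eta=dz+\tfrac12\sum_j a_j(x_j\,dy_j-y_j\,dx_j),\qquad g=\sum_j(dx_j^2+dy_j^2)+\eta^2+g_P .$$
*Then (2) holds, although (I) fails.*

The main new points are Theorem 1(b) and Theorem 2. The difficulty in 1(b) is that an optimal coupling lives on a null subset of $A_0\times A_1$, so it may avoid the joined pairs altogether. For $K\ge0$ we prove a dichotomy: either some optimal coupling is concentrated on joined pairs, or $\mu(A_\lambda)=\infty$.

Several ideas are borrowed. Section 4 is Klartag's needle method [Kl], adapted to Lagrangians in [A1]; we reprove what we need because (I)–(III) are unavailable. The Busemann function argument follows Cheeger and Gromoll [CG]; see also the splitting theorem in [AMz]. The ellipsoids in Section 3 come from [A2], as does the observation that escaping minimizers produce infinite volume in the Heisenberg group.

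## 2. Preliminaries

### Local structure

The hypotheses of both theorems imply that a minimizer exists. Hence $c$ is finite and locally Lipschitz, vanishes on the diagonal, and satisfies the triangle inequality. Minimizers of positive duration are extremals.

By Maupertuis' principle, minimizers are the minimizing curves of $F(x,v)=\max_{p\in\mathcal E_x}p(v)$, parametrized with velocity in $SM$. Given $o\in M$, choose a smooth $f$ with $H(df_o)<0$. Then $F-df$ is a Finsler metric near $o$, and subtracting $df$ from $L$ changes neither extremals nor minimizers.

Whitehead's theorem on convex neighbourhoods [BCS, Chapter 6] therefore gives a *convex neighbourhood* $U$ of $o$ with these properties.

* Distinct $x,y\in U$ are connected by exactly one extremal in $U$. It is the only curve of least action from $x$ to $y$ within $U$.
* This extremal and its duration depend smoothly on $(x,y)$, and the duration tends to $0$ at the diagonal. Its action $d(x,y)$ is continuous, and smooth off the diagonal.
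* Extremals leave each compact subset of $U$ in bounded time.

Let $B\subset U$ be a closed coordinate ball, $y\in\operatorname{int}B$ and $x\notin B$. Cutting curves at their last visit to $\partial B$ gives
$$c(x,y)=\min_{w\in\partial B}\,[c(x,w)+d(w,y)].\tag{3}$$

A function $u$ is *dominated* if $u(y)-u(x)\le c(x,y)$ for all $x,y$. Such functions are locally Lipschitz, with constants independent of $u$. A curve is *calibrated* by $u$ if on each compact interval its action equals the increment of $u$. Calibrated arcs are minimizers. A concatenation of calibrated arcs is calibrated, and so is a single smooth extremal.

Call $x$ *static* if $c(x,w)+c(w,x)=0$ for some $w\ne x$. Let $\mathcal N$ be the set of non-static points.

**Lemma 5.** *(i) The set $\mathcal N$ is open. Each $o\in\mathcal N$ has a neighbourhood $O\subset U$ such that the only minimizer between $x,y\in O$ is the extremal in $U$ (the trivial curve if $x=y$).*

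*(ii) If $(x,y)$ is joined for a set of $y$ of positive measure, then $x\in\mathcal N$.*

*Proof.* (i) We may assume that $F$ is a Finsler metric on $U$. Take a closed ball $B\subset U$ about $o$, and put $\kappa=\min_{w\in\partial B}[c(o,w)+c(w,o)]>0$. For $x,y$ near $o$, every curve from $x$ to $y$ that meets $\partial B$ has action greater than $\kappa/2$, while $d(x,y)<\kappa/2$. This proves the claim about minimizers.

A loop at such an $x$ through a point $w\ne x$ either meets $\partial B$ or has action at least $d(x,w)+d(w,x)>0$. So $x\in\mathcal N$.

(ii) Suppose $c(x,w)+c(w,x)=0$ with $w\neq x$, and put $u=c(w,\cdot)$. The triangle inequality gives $c(x,y)=u(y)-u(x)$ for all $y$. So every minimizer from $x$ is calibrated by $u$. By (3), some calibrated arc of positive duration ends at $x$. Every minimizer from $x$ continues this arc, so all points joined from $x$ lie on one extremal, which is a null set. ∎

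### Jacobians along an extremal

The next lemma rests on the standard normal form of a Jacobi curve; compare [AG].

**Lemma 6.** *Along each extremal $\gamma$ there are a smooth function $\psi(t)$ and smooth symmetric $(n-1)\times(n-1)$ matrices $R(t)$ with the following properties.*

*(i) The $\mu$-Jacobian along $\gamma$ of an $(n-1)$-parameter family of extremals $(a,t)\mapsto\gamma_a(t)$ is $\rho=e^{-\psi}|\det Y|$, where $Y''+RY=0$.*

*(ii) We have*
$$\operatorname{Ric}_N(\dot\gamma)=\operatorname{tr}R+\psi''-\frac{\psi'^2}{N-n}.\tag{4}$$
*For $N=n$ the quotient is $0$ if $\psi'=0$, and $\infty$ otherwise.*

*(iii) Suppose $\operatorname{Ric}_N\ge K$ and the variations of the initial covector span an isotropic subspace of $T\mathcal E$. Then, wherever $\rho>0$,*
$$(\log\rho)''+\frac{((\log\rho)')^2}{N-1}\le-K.\tag{5}$$

*Proof.* Let $\xi(t)\in\mathcal E$ lift $\gamma$. The space $W_t=T_{\xi(t)}\mathcal E/\mathbb R\dot\xi$ is symplectic. The vertical vectors tangent to $\mathcal E$ form a Lagrangian subspace $V_t$, and $W_t/V_t=T_{\gamma(t)}M/\mathbb R\dot\gamma$.

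Choose linear symplectic coordinates $(q,p)$ on $W_t$, smooth in $t$, with $V_t=\{q=0\}$. The linearized flow is a linear Hamiltonian system with $q'=Aq+Bp$. Here $B$ represents $H_{pp}|_{V_t}$ and is positive definite. We make three symplectic changes of coordinates.

* Replacing $(q,p)$ by $(B^{-1/2}q,B^{1/2}p)$ makes $B=I$.
* Next replace $(q,p)$ by $(O^Tq,O^Tp)$, where $O$ is orthogonal and $O'=\frac12(A-A^T)O$. This makes $A$ symmetric.
* Finally, replacing $p$ by $p+Aq$ makes $A=0$.

The system is now $q'=p$, $p'=-Rq$ with $R$ symmetric. Define $\psi$ by writing the density $\iota_{\dot\gamma}\mu$ on $TM/\mathbb R\dot\gamma$ as $e^{-\psi}|dq|$. This proves (i).

In the isotropic case $\Theta=Y'Y^{-1}$ is symmetric, and
$$(\log\rho)'=\operatorname{tr}\Theta-\psi',\qquad-(\log\rho)''=\operatorname{tr}\Theta^2+\operatorname{tr}R+\psi''.$$
We have $\operatorname{tr}\Theta^2\ge(\operatorname{tr}\Theta)^2/(n-1)$, with equality for scalar $\Theta$. Also
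$$\inf_{s\in\mathbb R}\Big[\frac{s^2}k-\frac{(s-\beta)^2}{k'}\Big]=-\frac{\beta^2}{k'-k}\qquad(0<k\le k'\le\infty).\tag{6}$$
So the infimum of $-(\log\rho)''-((\log\rho)')^2/(N-1)$ over symmetric $\Theta$ is the right side of (4).

The characteristics of a solution of $H(du)=0$ form an isotropic family, with $(\log\rho)'=\Delta u$. By the method of characteristics, every symmetric value of $\Theta$ at a given time arises from a local solution [A1, Lemma 2.2]. This proves (ii) and (iii). ∎

## 3. Proof of Theorem 2

Let $z\in\mathcal N$, and let $\gamma$ be an extremal with $\gamma(0)=z$. Write $r=\operatorname{tr}R(0)$. For small $\ell>0$ put $t_0=-\lambda_1\ell$, $t_1=\lambda_0\ell$ and $x_i=\gamma(t_i)$. Then
$$\sum\lambda_it_i=0,\qquad\sum\lambda_it_i^2=\lambda_0\lambda_1\ell^2,\qquad\sum\lambda_i(1-\lambda_i^2)=3\lambda_0\lambda_1.\tag{7}$$

By Lemma 5, pairs near $(x_0,x_1)$ have a unique minimizer, and its $\lambda$-point $\mathsf m(\cdot,\cdot)$ is smooth there. Let $\Lambda_i$ be the partial differential of $\mathsf m$ in $x_i$, and let $J_i$ be its $\mu$-Jacobian.

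In polar coordinates $(\xi,t)\mapsto\mathrm{pr}\,\Phi_t\xi$ about $x_0$, the map $\mathsf m(x_0,\cdot)$ is $(\xi,t)\mapsto(\xi,\lambda_1t)$. Hence $J_1=\lambda_1\rho(0)/\rho(t_1)$, where $\rho=e^{-\psi}\det Y$ with $Y(t_0)=0$ and $Y'(t_0)=I$. For $0\le s\le\ell$,
$$\det Y(t_0+s)=s^{n-1}\big(1-rs^2/6+O(\ell^3)\big).$$
The same computation applies backwards from $x_1$. Thus, for $i=0,1$,
$$J_i=\lambda_i^n\exp\Big(\psi(t_i)-\psi(0)+\frac r6(1-\lambda_i^2)\ell^2+O(\ell^3)\Big).$$

Fix $a\in\mathbb R$, and take $\ell$ so small that $1+at_i>0$. Work in a chart, let $B$ be the closed unit ball of $\mathbb R^n$, and set
$$A_i=x_i+\varepsilon\lambda_i(1+at_i)\Lambda_i^{-1}B .$$
Since $\sum\lambda_i(1+at_i)=1$, for fixed $\ell$ we have $A_\lambda\subset z+(\varepsilon+O(\varepsilon^2))B$. Put $h(t)=n\log(1+at)+\psi(0)-\psi(t)$. Then
$$\lim_{\varepsilon\to0}\frac{\mu(A_i)}{\mu(z+\varepsilon B)}=\frac{\lambda_i^n(1+at_i)^n}{J_i}=\exp\Big(h(t_i)-\frac r6(1-\lambda_i^2)\ell^2+O(\ell^3)\Big).$$

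As $\varepsilon\to0$, the durations of minimizers from $A_0$ to $A_1$ tend to $\ell$. Moreover $\tau_t(\ell)=t\exp\big(\frac K{6N}(1-t^2)\ell^2+O(\ell^4)\big)$. For $N<\infty$, the inequality $\mathrm{BM}_\lambda(K,N)$ and (7) therefore give
$$\begin{aligned}1&\ge\sum_i\lambda_i\exp\Big(\frac{h(t_i)}N+\frac{K-r}{6N}(1-\lambda_i^2)\ell^2\Big)+O(\ell^3)\\&=1+\frac{\lambda_0\lambda_1\ell^2}{2N}\Big(h''(0)+\frac{h'(0)^2}N+K-r\Big)+O(\ell^3).\end{aligned}$$
For $N=\infty$ they give $0\ge\frac12\lambda_0\lambda_1\ell^2(h''(0)+K-r)+O(\ell^3)$. Letting $\ell\to0$, we get in both cases
$$K\le r+\psi''(0)+\frac{(na)^2}n-\frac{(na-\psi'(0))^2}N .$$
Take the infimum over $a$. By (6) and (4), $\operatorname{Ric}_N(\dot\gamma(0))\ge K$.

By Fubini's theorem and Lemma 5(ii), $\mathcal N$ is dense. For each local solution $u$, the bracket in (1), evaluated at $v=\nabla u(x)$, is continuous in $x$. It is at least $K$ on $\mathcal N$, hence everywhere. ∎

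## 4. Needles without global hypotheses

Assume $\operatorname{Ric}_N\ge K$ and fix a dominated function $u$. A *needle* is a maximal calibrated curve of positive duration, taken up to time translation. An interior point of a needle lies on no other needle.

Let $M_r$ be the set of points $x=\gamma(0)$ with $\gamma:[-r,r]\to M$ calibrated. We first recall the Lipschitz graph property of Mather and Fathi [Fat]. Work in a small coordinate ball inside a convex neighbourhood, decreasing $r$ if necessary. For $x\in M_r$ and $y$ in this ball,
$$u(\gamma(r))-d(y,\gamma(r))\le u(y)\le u(\gamma(-r))+d(\gamma(-r),y),$$
with equality at $y=x$. If the ball is small enough, both bounds have uniformly bounded $C^2$ norm in $y$. So $u$ is differentiable at $x$, and
$$|u(y)-u(x)-du_x(y-x)|\le C|y-x|^2,\qquad|du_x-du_{x'}|\le C'|x-x'|\tag{8}$$
for nearby $x,x'\in M_r$. The second estimate follows by applying the first to $(x,x')$, $(x,y)$ and $(x',y)$, with $|y-x'|=|x-x'|$. Since $du_x\le L(x,\cdot)$ with equality at $\dot\gamma(0)$, the needle through $x$ is
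$$\gamma_x(t)=\mathrm{pr}\,\Phi_t(du_x).$$
Let $I_x$ be the interior of its domain.

A *transversal* is a compact set $S\subset M_r$ lying in a coordinate hyperplane $\Sigma=\{x_i=s\}$, such that for each $a\in S$ the arc $\gamma_a|_{[-r,r]}$ stays in the chart and has $\dot x_i\ne0$.

Countably many transversals suffice to meet every calibrated arc of positive duration. Indeed, take a chart from a countable atlas, a closed rational ball $B$ in it, an index $i$, and rationals $s$ and $r>0$. Collect the points $\gamma(0)\in\{x_i=s\}$ for which $\gamma:[-r,r]\to B$ is calibrated and $|\dot x_i|\ge r$.

For a transversal $S$, put $D=\{(a,t):a\in S,\ t\in I_a\}$ and $G(a,t)=\gamma_a(t)$. Being calibrated is a closed condition on the open domain of the flow. So $D$ is $\sigma$-compact, as is the union of the needles through $S$.

**Lemma 7.** *(i) $G$ is injective on $D\cap(S\times J)$ for every interval $J$ of length at most $r$.*

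*(ii) The endpoints of the needles through $S$ form a null set.*

*(iii) For almost every $a\in S$ there is a smooth positive function $\rho_a$ on $I_a$ satisfying (5), such that*
$$\int_{G(D')}\varphi\,d\mu=\int_{D'}\varphi(\gamma_a(t))\rho_a(t)\,dt\,da$$
*for every Borel $\varphi\ge0$ and every Borel $D'\subset D$ on which $G$ is injective.*

*Proof.* (i) If $G(a,t)=G(a',t')$, both needles have covector $du$ at this point. Hence $a=\gamma_{a'}(t'-t)$. Since $x_i$ is strictly monotone along $\gamma_{a'}|_{[-r,r]}$, we get $t=t'$ and $a=a'$.

(ii) By (8) and the Whitney–Glaeser extension theorem, the $1$-jet of $u$ on $S$ extends to a $C^{1,1}$ function $\tilde u$. Thus $G$ extends to the locally Lipschitz map $(a,t)\mapsto\mathrm{pr}\,\Phi_t(d\tilde u_a)$ on an open subset of $\Sigma\times\mathbb R$. The parameters $(a,t)$ of endpoints form a null set by Fubini's theorem, so their image is null.

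(iii) Almost every $a\in S$ is a density point of $S$ at which $a\mapsto d\tilde u_a$ is differentiable along $\Sigma$ and $\tilde u|_\Sigma$ has symmetric second derivative. At such a point the image of this differential is tangent to $\mathcal E$ by density, and isotropic by symmetry. The map $G$ is differentiable at $(a,t)$ for all $t\in I_a$. By Lemma 6, which involves only the linearized flow, its Jacobian $\rho_a$ satisfies (5) wherever it is positive. The integral identity is the area formula.

It remains to prove positivity. For each compact rational interval $J$ put $S_J=\{a\in S:J\subset I_a\}$. Almost every $a$ is a density point of every $S_J$ containing it. Fix such an $a$ and $t\in I_a$, and choose $J\subset I_a$ with $t\in\operatorname{int}J$.

For $(a',t')\in S_J\times J$ near $(a,t)$, the points $G(a',t')$ lie in a single set $M_{r'}$. So (8) gives, in local coordinates,
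$$|\Phi_{t'}(du_{a'})-\Phi_t(du_a)|\le C|G(a',t')-G(a,t)|.$$
Apply the smooth map $\mathrm{pr}\circ\Phi_{-t}$, and use that $dG_{(a,0)}$ is invertible by transversality. This gives
$$|a'-a|+|t'-t|\le C_1|G(a',t'-t)-a|\le C_2|G(a',t')-G(a,t)|.$$
Since $(a,t)$ is a density point of $S_J\times J$, the differential $dG_{(a,t)}$ is injective. ∎

Let $\mathcal T$ be the union of the needles that meet $\mathcal N$. Since $\mathcal N$ is open, each such needle meets $S\cap\mathcal N$ for one of our countably many transversals $S$.

By Lemma 5(i), each $S\cap\mathcal N$ is a countable union of compact pieces so small that any minimizer with both ends in one piece has duration less than $r$. A needle passes through such a piece at most once. Enumerate all the pieces, and delete from each the points lying on needles through earlier pieces.

The union $Q$ of what remains is crossed exactly once by each needle meeting $\mathcal N$. In particular these needles are not periodic, and $G$ is injective on $\{(a,t):a\in Q,\ t\in I_a\}$. Lemma 7 gives
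$$\mu|_{\mathcal T}=\int_Q\mu_a\,da,\qquad\mu_a=(\gamma_a)_*(\rho_a\,dt).\tag{9}$$

We will apply (9) to Kantorovich potentials. Let $\pi$ be a $c$-optimal coupling of probability measures supported in compact sets $A_0,A_1$. Duality [V, Theorem 5.10] gives continuous $\phi_0,\phi_1$ with $\phi_1(y)-\phi_0(x)\le c(x,y)$ on $A_0\times A_1$, and with equality $\pi$-almost everywhere. Then
$$u=\min_{x\in A_0}[\phi_0(x)+c(x,\cdot)]$$
is dominated, and $u(y)-u(x)=c(x,y)$ for $\pi$-almost every $(x,y)$. Any minimizer joining such a pair is calibrated. We call $u$ a *potential* of $\pi$.

**Proposition 8.** *Let $A_0\subset\mathcal N$ and $A_1$ be compact, and put $\mu_i=\mu|_{A_i}/\mu(A_i)$. If some optimal coupling $\pi$ of $\mu_0,\mu_1$ is concentrated on joined pairs, then $A_0,A_1$ satisfy $\mathrm{BM}_\lambda(K,N)$.*

*Proof.* Let $\mathcal B$ be the asserted lower bound for $\mu(A_\lambda)$. Use (9) for a potential of $\pi$. Both marginals are absolutely continuous, and endpoints of needles form a null set. So $\pi$-almost every pair is either $(x,x)$ with $x\notin\mathcal T$, or $(\gamma_a(s),\gamma_a(t))$ with $a\in Q$ and $s\le t$ in $I_a$.

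It follows that $\mu_0=\mu_1$ off $\mathcal T$. Moreover, for Borel $Q'\subset Q$ and $\theta\in\mathbb Q\cup\{-\infty\}$, the set $\{\gamma_a(t):a\in Q',\ t\in I_a,\ t>\theta\}$ has $\mu_0$-measure at most its $\mu_1$-measure. Equality holds for $\theta=-\infty$.

Hence, for almost every $a$,
$$\mu_a(A_i)=m(a)\mu(A_i)\qquad(i=0,1)$$
with a common finite factor $m(a)$. If $m(a)>0$, the quantile functions $t_i:(0,1)\to I_a$ of the probability measures $\mathbf 1_{A_i}(\gamma_a)\rho_a\,dt/\mu_a(A_i)$ satisfy $t_0\le t_1$.

Fix such an $a$ and write $\rho=\rho_a$. The $t_i$ are strictly increasing, $\gamma_a(t_i)\in A_i$, and $\rho(t_i)t_i'=\mu_a(A_i)$ almost everywhere. The function $t_\lambda=\sum\lambda_it_i$ is strictly increasing and $\gamma_a(t_\lambda)\in A_\lambda$. Therefore
$$\mu_a(A_\lambda)\ge\int_0^1\rho(t_\lambda)\,t_\lambda' .$$

Let $N<\infty$ and $\ell=t_1-t_0$. By (5), $f=\rho^{1/(N-1)}$ is positive and satisfies $f''+\frac K{N-1}f\le0$. Sturm comparison gives $K\ell^2<(N-1)\pi^2$ and $f(t_\lambda)\ge\sum\sigma_{\lambda_i}(\ell)f(t_i)$. By Hölder's inequality,
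$$\big(\rho(t_\lambda)t'_\lambda\big)^{1/N}\ge\sum_i\big(\sigma_{\lambda_i}(\ell)f(t_i)\big)^{1-1/N}(\lambda_it_i')^{1/N}=\sum_i\tau_{\lambda_i}(\ell)\,\mu_a(A_i)^{1/N}.$$
For $N=\infty$, use instead
$$\log\rho(t_\lambda)\ge\sum\lambda_i\log\rho(t_i)+\tfrac12\lambda_0\lambda_1K\ell^2,\qquad\log t'_\lambda\ge\sum\lambda_i\log t_i'.$$
In both cases $\mu_a(A_\lambda)\ge m(a)\mathcal B$. Integrating in $a$ gives $\mu(A_\lambda\cap\mathcal T)\ge\mu_0(\mathcal T)\mathcal B$.

Finally suppose $\mu_0(M\setminus\mathcal T)>0$. Then $\mu(A_0)=\mu(A_1)$, and almost every point of $A_0\setminus\mathcal T$ lies in $A_0\cap A_1\subset A_\lambda$. The duration $0$ occurs, so $\mathcal B\le\mu(A_0)$. Thus $\mu(A_\lambda\setminus\mathcal T)\ge\mu_0(M\setminus\mathcal T)\mathcal B$. Adding the two estimates finishes the proof. ∎

## 5. Long minimizers

In this section $L$ is complete, $N<\infty$ and $\operatorname{Ric}_N\ge0$.

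**Lemma 9.** *Let $u$ be dominated, and suppose every point is the terminal point of a calibrated curve defined on $(-\infty,0]$. Then $\int d\varphi(\nabla u)\,d\mu\ge0$ for all $0\le\varphi\in C_c^\infty(M)$. The opposite inequality holds if every point is the initial point of a calibrated curve defined on $[0,\infty)$.*

*Proof.* Every point lies on a needle. By Lemma 7(ii), the set $M^\circ$ of interior points of needles has full measure. Every $I_a$ is unbounded below. The function $\rho_a^{1/(N-1)}$ is positive and concave on $I_a$, so $\rho_a$ is nonincreasing.

For $s>0$, the map $\Psi_s(x)=\gamma_x(-s)$ is injective on $M^\circ$. Partition $M^\circ$ into countably many Borel sets $G(D')$, with each $D'$ contained in a slab as in Lemma 7(i). The time translate of $D'$ by $-s$ also lies in such a slab. Hence
$$\int_{G(D')}\varphi\circ\Psi_s\,d\mu\le\int_{D'}\varphi(\gamma_a(t-s))\rho_a(t-s)\,dt\,da=\int_{\Psi_s(G(D'))}\varphi\,d\mu .$$
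Summing gives $\int(\varphi-\varphi\circ\Psi_s)\,d\mu\ge0$.

Divide by $s$ and let $s\to0$. The difference quotients are uniformly bounded, and by completeness they have a common compact support for $s\le1$. Dominated convergence gives the first assertion. For the second, $\rho_a$ is nondecreasing and we flow forwards. ∎

**Proposition 10.** *Let $\gamma_j:[-s_j,t_j]\to M$ be minimizers with $s_j,t_j\to\infty$, $\gamma_j(0)=z$ and $\gamma_j(-s_j)\to x$. Then $x$ is static.*

*Proof.* By completeness, a subsequence converges to an extremal $\gamma:\mathbb R\to M$ that minimizes on every compact interval. By continuity of $c$, for all $t\ge0$,
$$c(x,z)=c(x,\gamma(-t))+c(\gamma(-t),z),\qquad c(x,\gamma(t))=c(x,z)+c(z,\gamma(t)).\tag{10}$$
Consider the dominated functions
$$b_t^-(y)=c(\gamma(-t),y)-c(\gamma(-t),z),\qquad b^+_t(y)=c(z,\gamma(t))-c(y,\gamma(t)).$$
By the triangle inequality, $b_t^-$ is nonincreasing in $t$, $b_t^+$ is nondecreasing, and $b^+_t\le b^-_t$. They converge locally uniformly to dominated functions $b^+\le b^-$ with $b^\pm(z)=0$.

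*Step 1: calibrated rays.* Given $y$, take a small closed ball $B$ about it. There are arbitrarily large $t$ with $\gamma(-t)\notin B$. So (3) gives
$$b^-(y)=\min_{w\in\partial B}[b^-(w)+d(w,y)].$$
Thus a $b^-$-calibrated arc ends at $y$.

Extend this arc to an extremal on $(-\infty,0]$. If it were calibrated only on a maximal interval $[-T,0]$, we could attach a calibrated arc ending at its initial point. The concatenation would be the same extremal, contradicting maximality. So every point ends an infinite $b^-$-calibrated ray. Symmetrically, every point starts an infinite $b^+$-calibrated ray.

*Step 2: $b^+=b^-$.* Put $h=b^--b^+\ge0$. Almost everywhere,
$$\nabla b^--\nabla b^+=\mathsf A\,dh,\qquad\mathsf A=\int_0^1H_{pp}(db^++s\,dh)\,ds .$$
The symmetric tensor $\mathsf A$ is measurable. It is locally bounded and locally uniformly positive definite, because $b^\pm$ are locally Lipschitz. By Lemma 9,
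$$\int d\varphi(\mathsf A\,dh)\,d\mu\ge0\qquad\text{for all }0\le\varphi\in C_c^\infty(M).$$
So $h$ is a nonnegative weak supersolution of a locally uniformly elliptic equation in divergence form. By the weak Harnack inequality [GT, Theorem 8.18], its zero set is open. That set is also closed and contains $z$. Hence $h\equiv0$. Write $b=b^\pm$.

*Step 3: $x$ is static.* The second identity in (10) gives $b(x)=-c(x,z)$. The first gives, for every $y$,
$$c(x,y)\le c(x,\gamma(-t))+c(\gamma(-t),y)=c(x,z)+b_t^-(y).$$
Letting $t\to\infty$, we get $c(x,y)\le b(y)-b(x)$. Choose $y\ne x$ on the calibrated ray ending at $x$. Then $c(y,x)=b(x)-b(y)$, so $c(x,y)+c(y,x)\le0$. The triangle inequality forces equality. ∎

## 6. Proof of Theorem 1

By Lemma 5(ii), almost every point of $A_0$ lies in $\mathcal N$. Shrinking $A_0$ and $A_1$ shrinks $A_\lambda$ and can only increase the infima over durations. By inner regularity we may therefore assume that $A_0\subset\mathcal N$ and $A_1$ are compact. Case (a) now follows from Proposition 8.

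Consider case (b). We may assume $\mu(A_\lambda)<\infty$. If $K<0$, we may also assume that minimizers from $A_0$ to $A_1$ have bounded duration, since otherwise both coefficients in the inequality vanish. By Proposition 8, it suffices to find an optimal coupling concentrated on joined pairs.

By Fubini's theorem, almost every $y\in A_1$ is joined from almost every $x\in A_0$. Choose probability measures $\nu_j\to\mu_1$ weakly, supported on finite sets $Y_j$ of such points. Let $\pi_j$ be an optimal coupling of $\mu_0$ and $\nu_j$. It is concentrated on joined pairs. Along a subsequence, $\pi_j$ converges weakly to an optimal coupling $\pi$ of $\mu_0$ and $\mu_1$ [V, Theorem 5.20].

Let $C_T\subset A_0\times A_1$ be the set of pairs joined by a minimizer of duration at most $T$. It is compact because $L$ is complete. Hence $\pi(C_T)\ge\limsup_j\pi_j(C_T)$, and it is enough to prove
$$\lim_{T\to\infty}\ \sup_j\big(1-\pi_j(C_T)\big)=0.\tag{11}$$
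For $K<0$ this holds by the bound on durations. So assume $K\ge0$.

Let $Z_T\subset A_\lambda$ be the $\sigma$-compact set of $\lambda$-points of minimizers from $A_0$ to $A_1$ of duration at least $T$. These sets decrease with $T$. Since $A_0$ is compact and contains no static point, Proposition 10 gives $\bigcap_TZ_T=\varnothing$. As $\mu(A_\lambda)<\infty$,
$$\mu(Z_T)\to0\qquad(T\to\infty).\tag{12}$$

Fix $j$ and $T>0$, and use (9) for a potential of $\pi_j$. Let $E$ be the $\sigma$-compact set of $x\in A_0$ from which a calibrated curve of duration at least $T$ leads to $Y_j$. Then $E\subset\mathcal T$ and $1-\pi_j(C_T)\le\mu_0(E)$.

Consider a needle with $\mu_a(E)>0$. It is injective and $Y_j$ is finite, so it meets $Y_j$ for a last time $t^*$, possibly at its endpoint. If $s\in I_a$ and $\gamma_a(s)\in E$, then $t^*-s\ge T$. Hence $\gamma_a(\lambda_0s+\lambda_1t^*)\in Z_T$. Concavity and positivity of $\rho_a^{1/(N-1)}$ give
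$$\rho_a(\lambda_0s+\lambda_1t^*)\ge\lambda_0^{N-1}\rho_a(s).$$
Changing variables, $\mu_a(Z_T)\ge\lambda_0^N\mu_a(E)$. Integrating in $a$ yields
$$1-\pi_j(C_T)\le\frac{\mu(Z_T)}{\lambda_0^N\,\mu(A_0)} .$$
The right side does not depend on $j$, so (12) implies (11). ∎

## 7. Examples

### Proof of Corollary 4

The metric is the product of $g_P$ with a left-invariant metric on the Heisenberg group, so it is complete. The standard curvature formulas for such metrics are
$$\operatorname{Ric}(v)=-\tfrac12|\iota_v\Omega|^2+\tfrac14\eta(v)^2|\Omega|^2+\operatorname{Ric}_P(v_P),\qquad\delta\Omega=\tfrac12|\Omega|^2\eta,$$
where $v_P$ is the component of $v$ along $P$. Hence
$$\operatorname{Ric}_\Omega(v)=\tfrac14(1-\eta(v))^2|\Omega|^2+\operatorname{Ric}_P(v_P)\ge0 .$$
By Theorem 1(b) and left invariance, it suffices to join $(0,0,p)$ to $(w,z,p')$ whenever $w_1\ne0$.

Write $\eta=dz+\beta$. Take a curve with these endpoints, let $\alpha$ be its projection to $\mathbb C^m\times P$, and let $l$ be the length of $\alpha$. Put $\zeta=z+\int_\alpha\beta$. By Minkowski's inequality,
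$$\mathrm{Len}-\textstyle\int\eta\ \ge\ \sqrt{l^2+\zeta^2}-\zeta.$$
Equality holds for the lift of a constant-speed $\alpha$ along which $\eta$ is constant.

For $0<\theta<2\pi/a_1$, minimize $\frac1{2\theta}\int_0^1|\dot\alpha|^2-\int_\alpha\beta$ with the given endpoints. In the $j$-th complex factor this functional is strictly convex by Wirtinger's inequality. Its minimizer there is the constant-speed circular arc turning through the angle $a_j\theta$. Consequently
$$\min_\alpha\Big[\frac{l^2}{2\theta}-\int_\alpha\beta\Big]=e(\theta):=\frac{\operatorname{dist}_P(p,p')^2}{2\theta}+\sum_j\frac{a_j|w_j|^2}4\cot\frac{a_j\theta}2 .$$

Since $w_1\ne0$, the function $e(\theta)-\theta/2$ runs from $+\infty$ to $-\infty$. Choose $\theta$ at which it equals $z$. Then every $\alpha$ satisfies $l^2\ge2\theta\zeta+\theta^2$, so $\sqrt{l^2+\zeta^2}-\zeta\ge\theta$. For the optimal $\alpha$ we have $l^2=2\theta\zeta+\theta^2$, which implies $\zeta+\theta>0$. So the value $\theta$ is attained, and the pair is joined.

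To see that (I) fails, take $w=0$, $p'=p$, $z<-\pi/a_1$ and $\theta=2\pi/a_1$. Wirtinger's inequality gives $l^2/(2\theta)-\int_\alpha\beta\ge0>z+\theta/2$, so every curve has action greater than $\theta$. Lifts of large circles in the first complex factor have action tending to $\theta$. Hence no minimizer exists. ∎

### The joining hypothesis cannot be dropped

Let $V$ be a unit vector field and $\eta=g(V,\cdot)$. Then $L=\frac12|v-V|^2$, and orbit segments of $V$ are minimizers.

*Curvature without the inequality.* On the flat torus $\mathbb R^2/\mathbb Z^2$ take $V=\partial_x$, so that $\operatorname{Ric}_\Omega=0$. Long, almost horizontal lines show that $c\equiv0$. All minimizers are therefore horizontal, and two disjoint horizontal bands have $A_\lambda=\varnothing$.

*The inequality without curvature.* Let $M$ be the unit tangent bundle of a closed hyperbolic surface, with the Sasaki metric. Let $V$ generate the geodesic flow $\phi_t$. This flow is Bernoulli [OW], hence mixing of all orders.

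If $B=M\setminus A_\lambda$ had positive volume, then $A_0\cap\phi_{-\lambda\ell}B\cap\phi_{-\ell}A_1$ would be nonempty for large $\ell$. That contradicts the definition of $A_\lambda$. So $A_\lambda$ always has full volume, and (2) holds.

On the other hand $\operatorname{div}V=0$, so the Bochner formula [A2, Proposition 4.2] gives $\operatorname{Ric}_\Omega(V)=-|\mathsf S|^2$. Here $\mathsf S$ is the symmetric part of the covariant derivative of $V$, restricted to $V^\perp$. If $\mathsf S$ vanished identically, the flow would act isometrically on $TM/\mathbb RV$, which is impossible for an Anosov flow. So $\operatorname{Ric}_\Omega$ is negative somewhere.

I do not know whether Theorem 1(b) remains true without completeness, or for $N=\infty$.

## References

[A1] R. Assouline, *Curvature-dimension for autonomous Lagrangians*, arXiv:2409.08001.

[A2] R. Assouline, *Magnetic Brunn–Minkowski inequalities*, arXiv:2606.08626.

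[A3] R. Assouline, *Brunn–Minkowski inequalities for sprays on surfaces*, arXiv:2211.04585.

[AMa] R. Assouline, D. Manini, *$L^1$ localization for extended-real-valued Lagrangians and the electromagnetic Monge problem*, arXiv:2611.37769.

[AMz] R. Assouline, M. Mazzucchelli, *Absence of free-time minimizers for N-body problems and a splitting theorem*, arXiv:2610.00959.

[AG] A. Agrachev, R. Gamkrelidze, *Feedback-invariant optimal control theory and differential geometry I*, J. Dynam. Control Systems 3 (1997).

[BCS] D. Bao, S.-S. Chern, Z. Shen, *An Introduction to Riemann–Finsler Geometry*, Springer, 2000.

[CG] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971).

[CMS] D. Cordero-Erausquin, R. McCann, M. Schmuckenschläger, *A Riemannian interpolation inequality à la Borell, Brascamp and Lieb*, Invent. Math. 146 (2001).

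[Far] O. Farooqui, *Equivalence between the timelike Brunn–Minkowski inequality and timelike Bakry–Émery–Ricci lower bound on weighted globally hyperbolic spacetimes*, arXiv:2504.06186.

[Fat] A. Fathi, *Weak KAM Theorem in Lagrangian Dynamics*, lecture notes, 2008.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Kl] B. Klartag, *Needle decompositions in Riemannian geometry*, Mem. Amer. Math. Soc. 249 (2017).

[MPR] M. Magnabosco, L. Portinale, T. Rossi, *The Brunn–Minkowski inequality implies the CD condition in weighted Riemannian manifolds*, Nonlinear Anal. (2024), arXiv:2209.13424.

[OW] D. Ornstein, B. Weiss, *Geodesic flows are Bernoullian*, Israel J. Math. 14 (1973).

[St] K.-T. Sturm, *On the geometry of metric measure spaces II*, Acta Math. 196 (2006).

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
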